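\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\PP}{\mathbb P}\newcommand{\LL}{\mathbb L}
\newcommand{\WW}{\mathbb W}\newcommand{\OM}{\Omega\mathcal M_3}
\newcommand{\cR}{\mathcal R}\newcommand{\cE}{\mathcal E}\newcommand{\cA}{\mathcal A}
\newcommand{\ft}{\mathfrak t}\newcommand{\fu}{\mathfrak u}
\newcommand{\fb}{\mathfrak b}\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\sgn}{sgn}
\newtheorem{Thm}{Theorem}[section]\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}\newtheorem{Cor}[Thm]{Corollary}

\begin{document}
\title[Quadratic trace fields in $\OM(3,1)$]{Non-existence of Teichm\"uller curves with quadratic trace field in the stratum $\OM(3,1)$}
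\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the stratum $\OM(3,1)$ contains no Teichm\"uller curve with quadratic trace field. Hence every primitive Teichm\"uller curve in this stratum is algebraically primitive. Previously the curves with quadratic trace field were only known to be finite in number, by a non-effective argument.

The proof applies the torsion condition to the fibres of the map onto the elliptic factor of the Jacobian, and not only to the zeros of the one-form.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A flat surface $(X,\omega)$ whose affine group is a lattice in $\mathrm{SL}_2(\RR)$ is a \emph{Veech surface}. Its orbit projects to a \emph{Teichm\"uller curve} in the moduli space of curves. The traces of the affine group generate the \emph{trace field} $K$, which has degree at most the genus $g$. The curve is \emph{arithmetic} if $K=\QQ$ and \emph{algebraically primitive} if $[K:\QQ]=g$. It is \emph{primitive} if $(X,\omega)$ covers no flat surface of smaller genus.

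The primitive curves of genus two are classified, see \cite{McMtor}. In genus three the classification is open, and the known results fall into three groups.

The first concerns cubic trace fields. Finiteness was proved for $\OM(3,1)$ in \cite{BM} and for all strata in \cite{BHM}. The only known example in $\OM(3,1)$ comes from the $(2,3,4)$-triangle \cite{KS}. For recent classifications of algebraically primitive curves in hyperelliptic components, see \cite{Lee}.

The second concerns quadratic trace fields in the presence of a Prym involution. The minimal Prym locus contains infinitely many primitive curves \cite{McMprym, LN}. The loci $\mathrm{Prym}(2,1,1)$ and $\mathrm{Prym}(2,2)$ contain none \cite{LM, BF}.

The third concerns quadratic trace fields without such an involution, a case studied in \cite{Hept}. It does occur, as the regular $12$-gon shows. The Jacobian then has an elliptic factor, but the degree of the map from $X$ to it is unknown. Finiteness follows from \cite{EFW, LNW} and the description of orbit closures of rank two. For $\OM(3,1)$ the latter is given in \cite{AN}. These arguments give no bound on the number of curves or on their trace fields.

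We settle this third case in the stratum $\OM(3,1)$.

\begin{Thm}\label{thm:main}
No Veech surface in $\OM(3,1)$ has quadratic trace field. In particular, every non-arithmetic Teichm\"uller curve in this stratum is algebraically primitive.
\end{Thm}

Thus the effective finiteness theorem of \cite{BM, BHM} covers all primitive curves of the stratum. We do not address the classification in the cubic case. Combined with known results on orbit closures, the theorem gives a density criterion.

\begin{Cor}\label{cor:dense}
Let $(X,\omega)\in\OM(3,1)$. Suppose that the smallest field of definition of the plane $\langle\re\omega,\im\omega\rangle\subset H^1(X,\RR)$ is quadratic. Then the $\mathrm{GL}_2^+(\RR)$-orbit of $(X,\omega)$ is dense in the stratum.
\end{Cor}

This applies, for example, to every Thurston--Veech surface in $\OM(3,1)$ with quadratic trace field.

Here is an outline of the proof. By \cite{Mper}, every divisor class of degree zero defined over the Teichm\"uller curve is torsion in the abelian surface with real multiplication. Evaluating this condition at a cusp is a method of \cite{McMtor, Mfin, BM}. It was used for curves that are not algebraically primitive in \cite{LM}. These papers apply it to differences of zeros of $\omega$. We also apply it to fibres of the map to the elliptic factor. This forces a reducible cusp to exist. It then confines the cross-ratios of that cusp to a subgroup of rank two of $K^*$, whatever the degree of the map and the torsion orders are. The resulting unit equations can be solved by hand, and none of the solutions is a cusp.

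\section{Eigenforms and the torsion condition}

Until the end of the proof of Theorem~\ref{thm:main}, $(X,\omega)\in\OM(3,1)$ is a Veech surface with real quadratic trace field $K$. We write $\sigma$ for the conjugation of $K$ and $N$ for the norm.

\subsection{The splitting of the Jacobian}

After a finite cover, unramified away from the cusps, the Teichm\"uller curve carries a family of stable curves $\mathcal X\to\mathcal C$ over a projective curve. The monodromy at the cusps is unipotent. The triple zero and the simple zero of $\omega$ define disjoint sections $P$ and $Q$ in the smooth locus of the family.

\begin{Thm}[{\cite[Proposition 2.4]{Mvhs}, \cite[Theorem 3.1]{Mper}}]\label{thm:moeller}
The variation of Hodge structure of the family is an orthogonal sum $\LL\oplus\LL^\sigma\oplus\WW$ of variations of rank two. Here $\LL=\langle\re\omega,\im\omega\rangle$ is defined over $K$ and $\WW$ is defined over $\QQ$. Accordingly, the Jacobian is isogenous to a product $\cA\times\cE$ of an abelian surface and an elliptic curve. The Mordell--Weil group of $\cA$ over $\CC(\mathcal C)$ is finite.
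\end{Thm}

Let $h$ be the map from the generic fibre to $\cE$ with $h(P)=0$, and let $d$ be its degree. The Hodge bundle splits as $L\oplus L^\sigma\oplus M$. The next lemma is an instance of the Harder--Narasimhan argument of \cite{YZ, BHM}.

\begin{Lemma}\label{le:vanish}
Let $\ell=\deg L>0$. Then $P^2=-\ell/4$ and $Q^2=-\ell/2$. On every fibre, the forms in one of the bundles $L^\sigma$ and $M$ vanish at $P$.
\end{Lemma}

\begin{proof}
The sheaf $\omega_{\mathcal X/\mathcal C}$ is the pullback of $L$ twisted by $3P+Q$. Adjunction gives the self-intersections and $\deg P^*\omega_{\mathcal X/\mathcal C}=\ell/4$. By \cite{CM}, every Teichm\"uller curve in this stratum has sum of Lyapunov exponents $7/4$. Equivalently, the Hodge bundle has degree $7\ell/4$. So $L^\sigma$ or $M$ has degree at least $3\ell/8$, and its evaluation map to $P^*\omega_{\mathcal X/\mathcal C}$ is zero.
\end{proof}

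\subsection{Stable curves, residues and the torsion condition}

A cusp corresponds to a decomposition of $X$ into cylinders, and the stable curve $X_0$ has one node for each cylinder. We use the standard description of the family near the cusp (see \cite{Mfin} and \cite[Section 3]{CM}). In a suitable parameter $\tau$, the fibre $X_\tau$ arises from $X_0$ by removing discs at the nodes and gluing along necks
$$\xi_i\xi_i'=\mathrm{const}_i\cdot\tau^{m_i},\qquad \omega=w_i\,d\xi_i/\xi_i=-w_i\,d\xi_i'/\xi_i'.$$
The $m_i$ are positive integers proportional to the moduli of the cylinders. The non-zero real numbers $w_i$ are, up to sign, proportional to their widths.

The \emph{residue vector} of a holomorphic form on $X_\tau$ is the vector of its periods on the core curves $\beta_i$, divided by $2\pi\sqrt{-1}$. Let $\cR$ be the space of real residue vectors, with the scalar product $\langle f,g\rangle=\sum m_if_ig_i$. For $f\in\cR$ let $u_f$ be the cohomology class
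$$u_f(\gamma)=\sum_i(\gamma\cdot\beta_i)\,m_if_i .$$
The logarithm of the monodromy sends a class that restricts to $f$ on the core curves to $u_f$. It preserves the three summands of Theorem~\ref{thm:moeller}. Hence $\cR$ is the orthogonal sum of their images.

The image of $\LL$ is $\RR w$, so we may scale $w$ to have entries in $K$. The image of $\LL^\sigma$ is then $\RR w^\sigma$, and
\begin{equation}\label{eq:flux}
\langle w,w^\sigma\rangle=\sum m_iN(w_i)=0 .
\end{equation}
In particular $w$ is not proportional to a rational vector.

For $f\in\{w,w^\sigma\}$ let $\eta_f$ be the section of $L$, respectively $L^\sigma$, with residue vector $f$. It is holomorphic in $\tau$, also at $\tau=0$. The class of $\re\eta_f$ lies in the corresponding summand and vanishes on the core curves. Therefore
\begin{equation}\label{eq:mu}
[\re\eta_f]=\mu_f(\tau)\,u_f\qquad\text{with }\mu_f(\tau)\in\RR .
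\end{equation}
All limits below are taken as $\tau\to0$ through positive real values.

\begin{Lemma}[Torsion condition]\label{le:torsion}
Let $Z_\tau$ be either $Q-P$, or $h^*(e_\tau)-dP$ for a continuous family of points $e_\tau\in\cE_\tau$. Choose a continuous family of $1$-chains with boundary $Z_\tau$. For $f\in\{w,w^\sigma\}$, the integral of $\re\eta_f$ over the chain is a constant multiple of $\mu_f(\tau)$.
\end{Lemma}

\begin{proof}
The image of $h^*(e)-dP$ in $\cA$ does not depend on $e$. In both cases the image of $Z_\tau$ is thus a section of $\cA$, and this section is torsion by Theorem~\ref{thm:moeller}. So the integrals of $\eta_w$ and $\eta_{w^\sigma}$ are their periods over a rational cycle with bounded denominators. By continuity this cycle can be chosen independently of $\tau$. Now apply \eqref{eq:mu}.
\end{proof}

\section{Reducible degenerations}

We first show that there is a reducible cusp. Then we translate the torsion condition at this cusp into multiplicative relations in $K$.

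\subsection{Existence of a reducible cusp}

\begin{Prop}
Some fibre of $\mathcal X\to\mathcal C$ is reducible.
\end{Prop}

\begin{proof}
The map $h$ extends from the smooth locus of the family to the N\'eron model of $\cE$. Let $\bar P$ and $\bar Q$ be the images of $P$ and $Q$. On the generic fibre, the class of $h^*\bar P-dP$ has trivial image in $\cE$ and torsion image in $\cA$, so it is torsion.

Suppose that all fibres are irreducible. Then a multiple of this class is pulled back from $\mathcal C$, and so it has the same degree on $P$ and on $Q$. This gives $\bar P^2-dP^2=\bar P\cdot\bar Q$. In the same way $\bar Q^2-dQ^2=\bar P\cdot\bar Q$. Translation in the N\'eron model gives $\bar P^2=\bar Q^2$. Hence $P^2=Q^2$, contradicting Lemma~\ref{le:vanish}.
\end{proof}

Fix a reducible fibre $X_0$. Every component contains a zero of $\omega$, so the normalization has two components $Y_P\ni P$ and $Y_Q\ni Q$. The form $\omega$ has non-zero residues at all nodes and only one simple zero on $Y_Q$. Therefore $Y_Q\cong\PP^1$, and it is joined to $Y_P$ by three nodes, labelled $1,2,3$. There are two possibilities for $Y_P$.
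\begin{itemize}
\item \emph{Elliptic type:} $Y_P$ has genus one, and there is no other node.
\item \emph{Rational type:} $Y_P\cong\PP^1$, and two further points of $Y_P$ form a node labelled $0$.
\end{itemize}
We take the branches $\xi_i$ on $Y_P$. In both cases $\cR$ is defined by $f_1+f_2+f_3=0$. Throughout, $\{i,j,k\}=\{1,2,3\}$ whenever all three indices occur.

\subsection{Relative periods}

We extend the notation $\eta_f$ linearly to all $f\in\cR$. In elliptic type $\cR$ is spanned by $w$ and $w^\sigma$. In rational type we take the unique form with residue vector $f$.

In elliptic type, \eqref{eq:mu} shows that the periods of $\eta_f$ on cycles in $Y_P$ are purely imaginary. Being holomorphic in $\tau$, they are constant. In both types, $G_f=\re\int_P\eta_f$ is thus single-valued on $Y_P$ minus the discs, and so is $\re\int_Q\eta_f$ on $Y_Q$ minus the discs. At $\tau=0$ these functions have expansions
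$$f_i\log|\xi_i|+\sum_j\ell^+_{ij}f_j+o(1)\qquad\text{and}\qquad -f_i\log|\xi_i'|-\sum_j\ell^-_{ij}f_j+o(1)$$
at the two branches of the $i$-th node. For $f,g\in\cR$ put
$$c_i^\pm(g,f)=\sum_j(g_if_j-f_ig_j)\,\ell^\pm_{ij}.$$
This does not involve $\ell_{ii}^\pm$. It is unchanged if the same constant is added to $\ell^\pm_{i1},\ell^\pm_{i2},\ell^\pm_{i3}$, and we ignore such constants.

Choose a coordinate on $Y_Q$ with $Q=\infty$. The residues $w_k$ are then proportional to the differences of the coordinates of the other two nodes. Hence
\begin{equation}\label{eq:pants}
\ell^-_{ij}=\log|w_k| .
\end{equation}

Let $I_i(f)$ be the integral of $\re\eta_f$ along a path through the $i$-th neck, running from $P$ to $Q$, or from $P$ to $P$ if $i=0$. On the neck, $\eta_f=(f_i+O(|\xi_i|+|\xi_i'|))\,d\xi_i/\xi_i$. It follows that $I_i(f)-m_if_i\log\tau$ converges and that
\begin{equation}\label{eq:limit}
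g_iI_i(f)-f_iI_i(g)\longrightarrow c_i^+(g,f)+c_i^-(g,f).
\end{equation}

\begin{Lemma}\label{le:first}
For $f\in\{w,w^\sigma\}$ we have $I_i(f)=\mu_fm_if_i$. There is $\lambda\in\RR$ such that for all $i$
\begin{equation}\label{eq:first}
c_i^+(w,w^\sigma)+c_i^-(w,w^\sigma)=\lambda\,m_iN(w_i).
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{eq:mu}, the number $I_i(f)-\mu_fm_if_i$ is zero for $i=0$ and has a common value $\delta$ for $i=1,2,3$. Multiplying by $f_i$ and summing shows that $\mu_f-\log\tau$ converges. Hence $\delta$ converges too. By Lemma~\ref{le:torsion} for $Q-P$, it is a constant multiple of the unbounded function $\mu_f$. So $\delta=0$. Now \eqref{eq:limit} gives \eqref{eq:first} with $\lambda=\lim(\mu_{w^\sigma}-\mu_w)$.
\end{proof}

We write $D=w_1w_2^\sigma-w_2w_1^\sigma$. This number is invariant under cyclic permutations of $1,2,3$.

\subsection{Cusps of elliptic type}

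A \emph{triple} consists of three elements of $K^*$ with sum zero, up to a common factor. It is \emph{special} if it is a permutation of $(1,1,-2)$. At each prime of $K$, two entries of a triple have the same valuation. The valuation of the remaining entry exceeds it by a number $\ge0$, which we call the \emph{depth}.

\begin{Lemma}\label{le:rankone}
If the ratios of the entries of a triple generate a group of rank at most one, then the triple is special or all these ratios are units.
\end{Lemma}

\begin{proof}
If the depth at some prime is positive, the kernel of that valuation on the group is torsion. So two entries have ratio $\pm1$, and $-1$ is impossible.
\end{proof}

\begin{Prop}
There is no cusp of elliptic type.
\end{Prop}

\begin{proof}
Write $Y_P=\CC/\Lambda$ with $P=0$ and nodes $z_1,z_2,z_3$. Abel's theorem gives $z_1+z_2+z_3=0$. Since $w$ and $w^\sigma$ span $\cR$, we have $D\neq0$, and the fibre of $M$ is spanned by the form $dz$ on $Y_P$. This form does not vanish at $P$. By Lemma~\ref{le:vanish}, $\eta=\eta_{w^\sigma}$ vanishes at $P$ for all $\tau$.

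\emph{Step 1: $m_1=m_2=m_3$.} On the $i$-th neck, $\eta=F_i(\xi_i,\xi_i',\tau)\,d\xi_i/\xi_i$ with $F_i$ holomorphic. The function $\eta/\omega$ on $Y_Q$ is non-constant, and its only pole is a simple pole at $Q$. It has degree one, so $\partial F_i/\partial\xi_i'\ne0$ at the origin.

Expand $\eta$ on $Y_P$ in powers of $\tau$, and let $m=\min m_i$. The coefficient of $\tau^m$ is a meromorphic form with double poles exactly at those $z_i$ for which $m_i=m$. Its periods and residues are zero, because those of $\eta$ are constant. It vanishes at $P$. So it equals $dR$, where $R$ is an elliptic function with simple poles at these $z_i$ and a critical point at $0$. One pole is impossible. If there were two poles $z_i,z_j$, the critical points would satisfy $2z=z_i+z_j$, and so $z_k=0$. Hence there are three.

\emph{Step 2.} Let $g$ be the Green function of $Y_P$, normalized to have mean zero and to satisfy $g(z)=\log|z|+O(1)$. At $\tau=0$ we have
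$$G_f(z)=\sum_j f_j\bigl(g(z-z_j)-g(z_j)\bigr).$$
The map $h$ converges to an isogeny $h_0$ on $Y_P$ and to a constant on $Y_Q$. A general fibre of $h$ therefore stays away from the necks, and the sum of $G_f$ over it is bounded. By Lemma~\ref{le:torsion} this sum is zero. So $G_f$ sums to zero over a general fibre of $h_0$. Integrating over the fibres gives $\sum f_jg(z_j)=0$ for all $f\in\cR$. Thus $g(z_1)=g(z_2)=g(z_3)$.

The classical identity
$$\log|\wp(z)-\wp(z')|=g(z+z')+g(z-z')-2g(z)-2g(z')+\mathrm{const}$$
now gives $\ell^+_{ij}=\log|\wp(z_i)-\wp(z_j)|$. The residue theorem for $\wp\omega$ gives $\sum w_i\wp(z_i)=0$, so $\ell^+_{ij}=\log|w_k|$. Together with \eqref{eq:pants}, equation \eqref{eq:first} becomes
$$2D\log|w_3/w_2|=\lambda\,m_1N(w_1)$$
and its cyclic permutations. Hence the ratios $w_i/w_j$ generate a group of rank at most one. They are units by Lemma~\ref{le:rankone}, since $D\ne0$. Then $N(w_i)=\pm N(w_1)$ for all $i$, which contradicts \eqref{eq:flux} and Step~1.
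\end{proof}

\subsection{Cusps of rational type}

Choose a coordinate $b$ on $Y_P$ such that $P=\infty$ and the branches $\xi_0,\xi_0'$ lie at $b=1,-1$. Let $b_1,b_2,b_3$ be the other nodes and normalize $w_0=1$. Then
$$\omega=\frac{\mathrm{const}\cdot db}{(b^2-1)(b-b_1)(b-b_2)(b-b_3)} .$$
Put $a_i=(b_i-1)/(b_i+1)$. The residues at $\pm1$ are opposite, which means that $a_1a_2a_3=1$. Let $s$ be a rational vector spanning the image of $\WW$ in $\cR$. This image is the orthogonal complement of $w$ and $w^\sigma$.

\begin{Lemma}
The numbers $b_i$ and $a_i$ lie in $K$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{le:vanish}, $\eta_f$ vanishes at $P$ for $f=w^\sigma$ or for $f=s$. On $Y_P$ the quotient $\eta_f/\omega$ is then a polynomial of degree at most two with value $f_0$ at $\pm1$. Hence $f_i/w_i-f_0=c\,(b_i^2-1)$ for some $c\neq0$, and the ratios of the numbers $b_i^2-1$ lie in $K$. The numbers $w_i(b_i^2-1)$ are proportional to the differences $b_j-b_k$, so the ratios of these differences lie in $K$ too.

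The residue theorem gives $\sum w_i=0$, $\sum w_ib_i=-2$ and $\sum w_ib_i^2=0$, with sums over $i\ge1$. The first two equations show that $b_j-b_k\in K$. The third then shows that $b_i\in K$.
\end{proof}

It is convenient to use the parameters
$$x=\frac{1-a_1}{1-a_1a_2},\qquad y=\frac{1-a_2}{1-a_1a_2},$$
so that $a_1=(1-x)/y$ and $a_2=(1-y)/x$. Put
$$A=1-y+xy,\quad B=1-x+xy,\quad C=x-y,\quad H=1-x-y .$$
We consider two families of triples:
\begin{align*}
V&=(x,\,1-x,\,-1), & U&=\bigl(yA,\,-xB,\,(1-x)(1-y)C\bigr),\\
V'&=(1-y,\,y,\,-1), & U'&=\bigl((1-x)A,\,-(1-y)B,\,xyC\bigr),\\
W&=(A,\,-B,\,-C), & W'&=\bigl(x(1-y)A,\,-y(1-x)B,\,-C\bigr).
\end{align*}
Substitution shows that $U$, $U'$ and $W$ are proportional to the cyclic differences of the $a_i$, the $a_i^{-1}$ and the $b_i$, respectively. It also shows that $b_i^2-1$ is proportional to $(V_iV_i')^{-1}$, and that
\begin{equation}\label{eq:w}
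(w_1,w_2,w_3)=\frac{H}{ABC}\,W' .
\end{equation}

We are free to permute the nodes $1,2,3$ and to replace $b$ by $-b$, which inverts the $a_i$. Such a \emph{relabelling} preserves each of the two families, up to the order of the entries. It therefore preserves the group
$$\Gamma=\langle-1,\ x,\ 1-x,\ y,\ 1-y,\ A/C,\ B/C\rangle\subset K^* .$$
Put
$$\alpha_i=\log|a_i|,\qquad \pi_i=\log|V_iV_i'|,\qquad q_i=\log|W_iW_i'| .$$
The $\alpha_i$, $\pi_i-\pi_j$ and $q_i-q_j$ span the same $\QQ$-vector space as $\log|\Gamma|$. Since $G_f=f_0\log|\frac{b-1}{b+1}|+\sum f_j\log|b-b_j|$ at $\tau=0$, we have for $i,j\geq1$
\begin{equation}\label{eq:ell}
\begin{aligned}
\ell^+_{ij}&=\log|W_k|, & \ell^+_{i0}&=\alpha_i, & \ell^+_{0j}&=\log|b_j-1|,\\
\ell^-_{ij}&=\log|W'_k|, & \ell^-_{i0}&=0, & \ell^-_{0j}&=-\log|b_j+1| .
\end{aligned}
\end{equation}

We now apply the torsion condition to the fibres of $h$. In the next lemma all sums run over $1,2,3$, and
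$$S_0=m_0s_0^2,\qquad S=\sum m_is_i^2,\qquad \theta_i=m_i^{-1}\Big/\sum m_j^{-1}.$$

\begin{Lemma}\label{le:second}
For every $f\in\cR$ orthogonal to $s$,
\begin{multline}\label{eq:second}
(S-S_0)\sum f_i\pi_i+2m_0s_0f_0\sum s_i\pi_i\\
+\sum m_is_i(s_if_0-f_is_0)\alpha_i+(S+S_0)f_0\sum\theta_i\alpha_i=0 .
\end{multline}
\end{Lemma}

\begin{proof}
By linearity we may take $f\in\{w,w^\sigma\}$. As in \eqref{eq:mu}, we have $[\re\eta_s]=\mu_su_s$. We scale $s$ so that $\cE_\tau$ is a quotient of $\CC^*$ and $\eta_s=h^*(dz/z)$. Then $s$ is integral. The function $G_s=\log|h|$ is defined modulo $\rho\mu_s\ZZ$ for a constant $\rho>0$.

As in Lemma~\ref{le:first}, $I_0(s)=\mu_sm_0s_0$ and $I_i(s)=\mu_sm_is_i+\delta$ for $i\ge1$, and both $\delta$ and $\mu_s-\log\tau$ converge. Let $\delta_0=\lim\delta$ and $\lambda_f=\lim(\mu_f-\mu_s)$, and write $c_i^\pm=c_i^\pm(s,f)$. By \eqref{eq:limit},
\begin{equation}\label{eq:sum}
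c_0^++c_0^-=\lambda_fm_0s_0f_0,\qquad c_i^++c_i^-=\lambda_fm_is_if_i-\delta_0f_i\quad(i\geq1).
\end{equation}
The functional $\sum\theta_iI_i$ vanishes on $s^\perp$ and has value $\delta$ on $s$. On $(1,0,0,0)$ its limit is $\sum\theta_i\alpha_i$. Therefore
\begin{equation}\label{eq:delta}
\delta_0m_0s_0=(S+S_0)\sum\theta_i\alpha_i .
\end{equation}

Choose $r\in\RR$ such that $r+\rho\ZZ$ contains neither $0$ nor any $m_is_i$. Consider the fibre of $h$ over the class of $\exp(r\mu_s)$. Outside the necks, $G_s$ stays within a bounded distance of $0$ or of $m_1s_1\mu_s$, modulo $\rho\mu_s\ZZ$. So the fibre lies in the necks, at a distance from their ends that tends to infinity.

Continue $G_s$ and $G_f$ into the $i$-th neck from the branch $\xi_i$. There $h$ is asymptotic to a constant times $\xi_i^{s_i}$. For each $\nu\in r+\rho\ZZ$ between $0$ and $m_is_i$, the fibre thus has $|s_i|$ points in this neck with $G_s=\nu\mu_s$. At these points $s_iG_f-f_iG_s=c_i^++o(1)$. Lemma~\ref{le:torsion} gives a constant $\kappa$ with
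$$\sum_{(i,\nu)}\sgn(s_i)\,(f_i\nu\mu_s+c_i^+)=\kappa\mu_f+o(1).$$
The leading terms show that $\kappa=\sum\sgn(s_i)f_i\nu$. The constant terms then show that
$$\sum_{(i,\nu)}\sgn(s_i)\,(c_i^+-\lambda_ff_i\nu)=0 .$$
Integration over $r\in[0,\rho]$ yields $\sum_{i=0}^3m_is_i\bigl(c_i^+-\tfrac12\lambda_fm_is_if_i\bigr)=0$. By \eqref{eq:sum} and $\langle s,f\rangle=0$, this is
\begin{equation}\label{eq:diff}
\sum_{i=0}^3m_is_i\,(c_i^+-c_i^-)=-\delta_0m_0s_0f_0 .
\end{equation}

Up to irrelevant constants, \eqref{eq:ell} gives $\ell^+_{ij}-\ell^-_{ij}=\pi_j$ and $\ell^+_{0j}-\ell^-_{0j}=-\pi_j$ for $i,j\ge1$. Inserting this and \eqref{eq:delta} into \eqref{eq:diff} gives \eqref{eq:second}.
\end{proof}

\begin{Prop}\label{prop:rank}
The ratio $w_1/w_2$ is irrational, and $\Gamma$ has rank at most two.
\end{Prop}

\begin{proof}
The ratio is rational exactly when $D=0$, and this is equivalent to $s_0=0$. Suppose that this holds, and write $w_i=r_iw_1$ with $r_i\in\QQ^*$ for $i\geq1$. Then \eqref{eq:first} gives $\alpha_i=\lambda'm_ir_i$. Here $\lambda'\ne0$, because the $a_i$ are three distinct real numbers. Equation \eqref{eq:second} for $f=(1,0,0,0)$ becomes $\sum r_i(m_is_i)^2=0$. We also have $\sum r_i(m_is_i)=0$ and $\sum r_i=0$. Since no $r_i$ vanishes, the three numbers $m_is_i$ are equal. But $s_1+s_2+s_3=0$, so $s=0$. This contradiction proves the first claim.

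Define rational numbers $n_i$ by
$$w_0=n_2w_1-n_1w_2,\qquad n_3=-n_1-n_2 .$$
With indices $i\geq1$ taken modulo three, put
$$T_0=\sum n_j\alpha_j,\qquad T_i=q_{i+2}-q_{i+1}-n_i\alpha_i .$$
By \eqref{eq:ell}, equation \eqref{eq:first} divided by $D$ says that
\begin{equation}\label{eq:T}
(T_0,\dots,T_3)\ \text{ is a multiple of }\ \bigl(m_0N(w_0),\dots,m_3N(w_3)\bigr).
\end{equation}
So the differences of the $q_i$ are rational combinations of the $\alpha_i$. It remains to find two independent rational relations among the four quantities $\alpha_1$, $\alpha_2$, $\pi_1-\pi_3$, $\pi_2-\pi_3$.

Note that $(s_1,s_2,s_3)\neq0$, since $s$ is orthogonal to $w$. Take $f=(-S/(m_0s_0),s_1,s_2,s_3)$ in \eqref{eq:second}. The part of the relation that involves the $\pi_i$ is $-(S+S_0)\sum s_i\pi_i$, which is non-trivial. Next take a non-zero rational vector $f=(0,f_1,f_2,f_3)\in\cR$ orthogonal to $s$. This gives
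$$(S-S_0)\sum f_i\pi_i=s_0\sum m_is_if_i\alpha_i .$$
If $S\ne S_0$, the two relations are clearly independent. If $S=S_0$, they are independent unless $m_is_if_i$ has the same value for $i=1,2,3$. This value would be zero by orthogonality. That is impossible, because $(s_1,s_2,s_3)$ and $(f_1,f_2,f_3)$ each have at least two non-zero entries.
\end{proof}

Condition \eqref{eq:T} is a system of rational linear relations among logarithms of absolute values of elements of $\Gamma$. The kernel of $\log|\cdot|$ on $K^*$ is $\{\pm1\}$. Hence \emph{\eqref{eq:T} remains true if $\log|\cdot|$ is replaced by any homomorphism $v\colon\Gamma\to\RR$.} We write $T_i(v)$ for the resulting numbers. They are either all zero or all non-zero.

\section{Solving unit equations in a group of rank two}

\subsection{The depths at a prime}

\begin{Lemma}\label{le:depth}
Let $v$ be the valuation at a prime of $K$. There are integers $t,u\ge0$ such that, in some order,
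\begin{itemize}
\item $V,V',W$ have depths $t,\ t,\ t+u$, and
\item $U,U',W'$ have depths $u,\ u,\ 3t+u$.
\end{itemize}
Either $v$ vanishes on $\Gamma$, or one of the following holds after relabelling.
\begin{enumerate}
\item[(R)] $v(1-x)\ge v(1-y)=t>0$ and $v(x)=v(y)=v(A)=v(B)=0$.
\item[(E)] $u>0$, $\ v(x)=v(1-x)=v(C)=-t-u$, $\ v(y)=v(1-y)=-t$, and $v(A)=v(B)=-2t-u$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If no $v(a_i)$ is zero, we may assume that $v(a_1)\ge v(a_2)>0$. This gives (R). Since $C=(1-y)-(1-x)$, the values $v(1-x),v(1-y),v(C)$ are $t,t,t+u$ in some order, for some $u\ge0$.

If exactly one $v(a_i)$ is zero, we may assume that $v(a_2)=-v(a_1)=u>0$. With $t=v(1-a_3)$ this gives (E). In both cases the six depths can be read off from the definitions.

Suppose that all $v(a_i)$ are zero. Then $v(V_i)=v(V_i')$ and $T_0(v)=0$. So all $T_i(v)$ vanish, which means that $v(V_i)+v(W_i)$ does not depend on $i$. Hence $V$, $V'$ and $W$ have depth zero, and $v$ vanishes on $\Gamma$.
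\end{proof}

\subsection{Excluding two independent valuations}

Let $\varphi=(1+\sqrt5)/2$.

\begin{Prop}\label{prop:oneray}
The valuations of $K$ that do not vanish on $\Gamma$ are positive multiples of one another on $\Gamma$.
\end{Prop}

\begin{proof}
A valuation and a negative multiple of it cannot both occur, since all depths would then be zero. Suppose therefore that the valuations span a plane. By Proposition~\ref{prop:rank} this plane is $\Hom(\Gamma,\RR)$, and $\Gamma$ contains no unit of infinite order.

By Lemma~\ref{le:rankone}, evaluation on a non-special triple is an isomorphism
$$\Hom(\Gamma,\RR)\longrightarrow\RR^3/\RR(1,1,1).$$
Such a triple exists, because $x$ and $y$ are not both rational. The isomorphism maps every valuation to one of the three coordinate rays. So the valuations lie on two or three rays. We use below that, in each real embedding, the largest entry of a triple in absolute value is the sum of the absolute values of the other two.

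\emph{Three rays.} Choose generators with $v_1+v_2+v_3=0$. Each of the six triples then has the same depth $c>0$ at $v_1,v_2,v_3$, attained at three different entries. Write $\log|\cdot|=\sum\kappa_jv_j$. The absolute values of the entries are proportional to $e^{c\kappa_1},e^{c\kappa_2},e^{c\kappa_3}$, and at most one $c>0$ makes the largest of these the sum of the others. So all six depths at $v_1$ are equal. This contradicts Lemma~\ref{le:depth}.

\emph{Two rays.} Let $v,v'$ be generators, with parameters $(t,u)$ and $(t',u')$. By the product formula there is a real embedding for which $\log|\cdot|=\kappa v+\kappa'v'$ with $\kappa>0$. To a triple with depths $c,c'$ attach the point $(z,z')=(e^{\kappa c},e^{\kappa'c'})$.
\begin{itemize}
\item A special triple has $c=v(2)$ and $c'=v'(2)$. All special triples thus give the same point, and it satisfies $zz'=2$.
\item A non-special triple has $c,c'>0$, and its entries have absolute values proportional to $z,z',1$.
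\end{itemize}
Put $p=e^{\kappa t}$ and $r=e^{\kappa u}$, and define $p',r'$ likewise. Call the first family \emph{aligned} if its points are $(p,p')$ twice and $(pr,p'r')$. Call the second family aligned if its points are $(r,r')$ twice and $(p^3r,p'^3r')$. A family that is not aligned has three distinct points $(z,z')$, $(z,\bar z')$, $(\bar z,z')$, where $(z,z')$ is $(p,p')$ or $(r,r')$, respectively.

\emph{Case $\kappa'\le0$.} Every point has $z>1$ and $zz'=\chi(z)$, where $\chi(z)=z(z-1)$ for $z\le2$ and $\chi(z)=2$ for $z\ge2$. So both families are aligned, and
$$\chi(pr)=\chi(p)\chi(r),\qquad \chi(p^3r)=\chi(p)^3\chi(r).$$
If $pr<2$, the first equation gives $p+r=2$, which is impossible. Hence both left-hand sides equal $2$, and $\chi(p)=1$. Then $p=\varphi$ and $\Gamma$ contains a unit of infinite order, a contradiction.

\emph{Case $\kappa'>0$.} All points have $z,z'\geq1$. The non-special ones satisfy $|z-z'|=1$ and $zz'>2$. In a family that is not aligned we have $\bar z>z$ and $\bar z'>z'$. It follows that $(z,z')$ is special, $\bar z=z'+1$ and $\bar z'=z+1$.

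If the second family were not aligned, we would get $(pp')^3=(r+1)(r'+1)/2\le3$. This contradicts $pp'\ge2$. So it is aligned, and
$$\Delta:=p^3r-p'^3r'=\pm1 .$$

If the first family is not aligned, then $pp'=2$, $pr=p'+1$ and $p'r'=p+1$. Thus $rr'>2$ and $|r-r'|=1$. But
$$r'-r=\tfrac12(p-p')(p+p'+1),\qquad \Delta=(p-p')(p+p'+2),$$
and these cannot both be $\pm1$.

So both families are aligned, and $|pr-p'r'|=1$. By symmetry assume $p\ge p'$, so that $p^2\ge2$. If $pr>p'r'$, then $\Delta\ge p^2\ge2$. Hence $p'r'=pr+1$, $r'>r$ and
$$\Delta=(p^2-p'^2)\,pr-p'^2 .$$
If $p=p'+1$, this exceeds $1$. Otherwise $(p,p')$ is the special point. Then $(r,r')$ is not special, so $r'=r+1$ and $(p-p')r=p'-1$. Therefore $1<p'\le\sqrt2\le p<2$ and
$$\Delta+1=(p'-1)(p^2+1-p')\in(0,2).$$
This is the final contradiction.
\end{proof}

\subsection{The remaining fields}

Define the ideals $\ft=\prod\fp^{t}$ and $\fu=\prod\fp^{u}$, with $t$ and $u$ as in Lemma~\ref{le:depth} for each prime $\fp$. By Proposition~\ref{prop:oneray}, the pairs $(t,u)$ at different primes are proportional. Moreover, each of the six triples is a permutation of $(1,-\varepsilon,\varepsilon-1)$ for a unit $\varepsilon$. The ideals $(1-\varepsilon)$ that occur are $\ft$, $\fu$, $\ft\fu$ and $\ft^3\fu$.

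A unit $\varepsilon$ of trace $k$ satisfies
\begin{equation}\label{eq:norm}
|N(1-\varepsilon)|=|k-2|\ \text{ if }N\varepsilon=1,\qquad |N(1-\varepsilon)|=|k|\ \text{ if }N\varepsilon=-1 .
\end{equation}
In particular, $1-\varepsilon$ is a unit only for the six \emph{exceptional units} $\pm\varphi^{\pm1}$ and $\varphi^{\pm2}$. So $K=\QQ(\sqrt5)$ if $\ft$ or $\fu$ is trivial.

\begin{Prop}\label{prop:fields}
If $\ft\ne(1)$, we are in one of the following three cases. The last two columns list all units with the given property.
$$\begin{array}{|c|c|c|c|c|}\hline
K&\ft&\fu&(1-\varepsilon)=\ft&(1-\varepsilon)=\ft\fu\\\hline
\QQ(\sqrt2)&(\sqrt2)&(2)&\pm1\pm\sqrt2&-3\pm2\sqrt2\\
\QQ(\sqrt3)&(1+\sqrt3)&(1+\sqrt3)&2\pm\sqrt3&-1\\
\QQ(\sqrt5)&(\sqrt5)&(1)&-\varphi^{\pm2},\ \varphi^{\pm4}&-\varphi^{\pm2},\ \varphi^{\pm4}\\\hline
\end{array}$$
\end{Prop}

\begin{proof}
Let $\fb=\ft\fu=(1-\varepsilon_1)$ and $\ft^2\fb=(1-\varepsilon_2)$. The ideals $\ft$ and $\fb$ have the same prime factors.

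Suppose first that $\fb$ divides $2$. If $\fu=(1)$, then $K=\QQ(\sqrt5)$ and $\ft=\fb=(2)$, so $|N(1-\varepsilon_2)|=64$. By \eqref{eq:norm} the trace of $\varepsilon_2$ is $66$, $-62$ or $\pm64$, and none of these units lies in $\QQ(\sqrt5)$. If $\fu\neq(1)$, then $\ft=\fu$ and $\ft^2=(2)$, so $|N(1-\varepsilon_2)|=16$. The trace is $18$, $-14$ or $\pm16$, and $K$ is $\QQ(\sqrt5)$, $\QQ(\sqrt3)$ or $\QQ(\sqrt{65})$. The prime $2$ ramifies only in $\QQ(\sqrt3)$.

Now suppose that $\fb$ does not divide $2$. The units congruent to $1$ modulo $\fb$ form an infinite cyclic group. A generator $\varepsilon$, of trace $k$, satisfies $(1-\varepsilon)=\fb$. We may assume that $\varepsilon_2=\varepsilon^j$ with $j\ge2$. Put $\nu_j=|N(1-\varepsilon^j)|$. Then $\nu_j/\nu_1=N\ft^2$ is a square, it has the same prime factors as $\nu_1>1$, and it is at most $\nu_1^2$. Also $\nu_j\geq\max(|\varepsilon|,|\varepsilon^\sigma|)^j-2$.

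Let $N\varepsilon=-1$, so that $\nu_1=|k|\geq2$. We have $\nu_3/\nu_1=k^2+3$, and $\nu_j>k^4-2$ for $j\geq4$. Both are too large, so $j=2$. Then $N\ft^2=|k|=N\fb$. Hence $(1+\varepsilon)=\ft^2=\fb=(1-\varepsilon)$ divides $2$, a contradiction.

Let $N\varepsilon=1$, so that $|k|\ge3$ and $\nu_1=|k-2|$. For $j=2,3,4$ the quotient $\nu_j/\nu_1$ is $|k+2|$, $(k+1)^2$ and $k^2|k+2|$, respectively. It is a square with the same prime factors as $k-2$ only for $j=2$ and $k=-6$. This is the case of $\QQ(\sqrt2)$. For $j\ge5$, the inequality $\nu_j\le\nu_1^3$ forces $k=-3$ and $j=5$. This is the case of $\QQ(\sqrt5)$.

The lists of units follow from \eqref{eq:norm}.
\end{proof}

\section{Non-existence in $\OM(3,1)$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to exclude the configurations left by the previous section.

\emph{All valuations vanish on $\Gamma$.} Then $x$, $y$ and $A/C$ are exceptional units. Modulo $\sqrt5$, the numbers $x$ and $y$ lie in $\{2,3,4\}$. If $x\equiv y$, then $C\equiv0$ and $A\not\equiv0$. Otherwise $C\not\equiv0$, and one checks that $AB\equiv0$. In both cases $W$ has positive depth at $\sqrt5$, a contradiction.

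So there is a prime $\fp$ whose valuation $v$ satisfies (E) or (R).

\emph{Case} (E). We have $v(a_3)=0$ and $v(W_1W_1')=v(W_2W_2')$. Hence $T_3(v)=0$, and so
$$T_1(v)=4t+u+n_1u=0,\qquad T_2(v)=-4t-u-n_2u=0 .$$
Put $\rho=1+4t/u$. If $t>0$, Proposition~\ref{prop:fields} shows that $\fp$ divides $2$ and that $\rho\in\{3,5\}$. If $t=0$, then $\rho=1$. By \eqref{eq:w},
$$1=w_0=\rho\,(w_2-w_1)=\rho\,\frac HC\Bigl(2-\frac1A-\frac1B\Bigr).$$
Modulo $\fp$ we have $H/C\equiv-1$ and $1/A\equiv1/B\equiv0$. So $\fp$ divides $1+2\rho$. This excludes $t>0$.

If $t=0$, then $K=\QQ(\sqrt5)$ and $\fp=(3)$. Moreover $y$ and $z=A/C$ are exceptional units, and $x(z-y)=1-y+yz$. Since $v(x)<0$, we get $z\equiv y$ modulo $3$. The six exceptional units are distinct modulo $3$. So $z=y$ and $y^2-y+1=0$, which is absurd.

\emph{Case} (R). Here $x\ne y$ and $A/B$ are units, $(1-y)=\ft$, and $(1-x)$ is $\ft$ or $\ft\fu$. We go through the units in Proposition~\ref{prop:fields} and keep the pairs for which $A/B$ is a unit. Condition \eqref{eq:T} is invariant under $\sigma$. Up to $\sigma$ and the interchange of $x$ and $y$, eight pairs remain.

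Put $(e_1,e_2,e_3)=(v(1-x),v(1-y),v(C))$. Then
\begin{gather*}
T_1(v)=2e_3-e_1-n_1e_1,\qquad T_2(v)=e_2-2e_3-n_2e_2,\\
T_3(v)=e_1-e_2+n_3(e_1+e_2).
\end{gather*}

In four of the pairs $y=x^\sigma$. Then $w_3=-H/(AB)$ is rational, so $n_3=0$ and $n_1=1/w_3$. Hence $T_3(v)=0$. The following table shows that $T_1(v)\ne0$, contradicting \eqref{eq:T}.
$$\begin{array}{|c|c|c|c|}\hline
x&(e_1,e_2,e_3)&w_3&T_1(v)\\\hline
2+\sqrt3&(1,1,2)&-1&4\\
1+\sqrt2&(1,1,3)&-1&6\\
-1-\sqrt2&(1,1,3)&3&14/3\\
\varphi^4&(1,1,1)&-2/3&5/2\\\hline
\end{array}$$

For the other four pairs, \eqref{eq:w} gives the following values.
$$\begin{array}{|c|c|c|c|c|}\hline
(x,y)&w_1&w_2&(n_1,n_2)&(e_1,e_2,e_3)\\\hline
(-1,\,2+\sqrt3)&-\frac1{\sqrt3}&1-\frac1{\sqrt3}&(-1,-1)&(2,1,1)\\[2pt]
(-3+2\sqrt2,\,1+\sqrt2)&\frac{33-18\sqrt2}{49}&\frac{-6+30\sqrt2}{49}&(-1,\frac53)&(3,1,1)\\[2pt]
(-3+2\sqrt2,\,-1-\sqrt2)&\frac{5-24\sqrt2}{49}&\frac{-10+48\sqrt2}{49}&\text{--}&(3,1,1)\\[2pt]
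(-\varphi^2,\,\varphi^{-4})&\frac{-1+2\sqrt5}4&\frac{9+\sqrt5}8&(-\frac{16}{19},-\frac4{19})&(1,1,1)\\[2pt]\hline
\end{array}$$

In the first row, $T_1(v)=2$ and $T_2(v)=0$, contradicting \eqref{eq:T}.

In the second row, $T_1(v)=2$ and $T_3(v)=-2/3$ have opposite signs. But $N(w_1)$ and $N(w_3)$ are both positive, again contradicting \eqref{eq:T}.

In the third row $w_2=-2w_1$, contradicting Proposition~\ref{prop:rank}.

In the last row we have
$$1-x=\sqrt5\,\varphi,\quad 1-y=\sqrt5\,\varphi^{-2},\quad (A,B,C)=2\,(\varphi^{-3},\ \varphi,\ -\sqrt5\,\varphi^{-1}).$$
Thus $\Gamma\subset\langle-1,\varphi,\sqrt5\rangle$. Let $v'$ be the exponent of $\varphi$ in this group. Then
$$19\,(T_1,T_2)(v)=(35,-15),\qquad 19\,(T_1,T_2)(v')=(61,-92).$$
These vectors are not proportional, contradicting \eqref{eq:T}.

Hence no Veech surface in $\OM(3,1)$ has quadratic trace field. Since the trace field has degree at most three, the second statement follows.
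\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
By \cite{EMM} the orbit closure is an affine invariant submanifold, of rank one, two or three. The stratum contains none of rank two \cite{AN}.

Suppose that the rank is one. Then the tangent space projects onto the complexification of the given plane in absolute cohomology, so the orbit closure is not arithmetic. By \cite[Theorem B]{Yg}, every non-arithmetic orbit closure of rank one in $\OM(3,1)$ is a closed orbit. The trace field of a Veech surface is the smallest field of definition of this plane, so we contradict Theorem~\ref{thm:main}.

Thus the rank is three. By \cite{MW} the orbit closure is a component of the stratum or a hyperelliptic locus. The stratum is connected and contains no hyperelliptic curve, so the orbit is dense.
\end{proof}

\end{document}
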